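\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\CC}{\mathbf C}
\newcommand{\EE}{\mathbf E}
\newcommand{\DD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$\delta(2,n-2)$-ideal Lagrangian submanifolds]{A short proof of the classification of $\delta(2,n-2)$-ideal Lagrangian submanifolds in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dillen, Van der Veken and Vrancken showed that Lagrangian submanifolds of a complex space form $\tilde M^n(4c)$, $n\geq5$, obey the sharp inequality
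\[
\delta(2,n-2)\leq\frac{n^2(n-2)}{4(n-1)}H^2+2(n-2)c,
\]
and they determined the non-minimal ones for which equality holds identically. We give a short, self-contained proof of both results. Three instances of the Codazzi equation give the product structure, and one equation for the Lagrangian angle yields all ten families together with the converse. Four of the explicit formulas are corrected along the way.
\end{abstract}

\maketitle

\section{Introduction}

For a subspace $\Pi$ of a tangent space of a Riemannian $n$-manifold $M$, write $\tau(\Pi)=\sum_{a<b}K(e_a\wedge e_b)$, where $K$ is the sectional curvature and $\{e_a\}$ is any orthonormal basis of $\Pi$. Chen's $\delta$-invariants \cite{c00a,book} are the functions
\[
\delta(n_1,\ldots,n_k)(p)=\tau(T_pM)-\min\{\tau(\Pi_1)+\cdots+\tau(\Pi_k)\},
\]
the minimum being taken over mutually orthogonal subspaces $\Pi_j\subset T_pM$ of dimensions $n_j$. For Lagrangian submanifolds of complex space forms, the best upper bounds for these invariants in terms of the squared mean curvature $H^2$ were found by Chen, Dillen, Van der Veken and Vrancken. We are concerned with the following instance.

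\begin{theorem}[\cite{cdvv}]\label{T:ineq}
At each point of a Lagrangian submanifold of a complex space form $\tilde M^n(4c)$, $n\geq5$,
\begin{equation}\label{ineq}
\delta(2,n-2)\leq\frac{n^2(n-2)}{4(n-1)}H^2+2(n-2)c.
\end{equation}
\end{theorem}

The submanifold is \emph{$\delta(2,n-2)$-ideal}, or here simply \emph{ideal}, if equality holds everywhere. The same authors classified the non-minimal ideal submanifolds in \cite{main}: there are two families in $\CC^n$, two in $CP^n(4)$ and six in $CH^n(-4)$. Their proof, the only one we know of, works in a frame that maximizes the cubic form on a plane and has two branches. One branch rests on the classification in \cite{cvv}, which in turn follows the method of \cite{cdv}. The other requires a nested case analysis of the Codazzi equations and then an integration in each ambient space. The converse is left to direct computation.

Our aim is a shorter proof of the whole classification, including \eqref{ineq} and the converse, that uses only the fundamental equations of Lagrangian submanifolds. It rests on two observations. First, after a suitable mean curvature term is subtracted from the cubic form, the defect in \eqref{ineq} becomes a sum of squares, and equality says that the new tensor is a direct sum. Three instances of the Codazzi equation then show, in both branches together, that the immersion has the form $\rho\Phi+\Psi$, where $\Phi$ lives on one factor of a product and $\Psi$ and the complex function $\rho$ live on the other. Second, for such an immersion the remaining trace conditions say that the Lagrangian angle is $2(n-1)\arg\rho$ up to a constant. This is a first order condition, and it can be read in both directions.

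Several ingredients have earlier sources. Modifying the cubic form by a mean curvature term, with the different coefficient that makes it trace-free, is familiar from the study of the Whitney sphere \cite{RU}. Traces of the Codazzi equation are also used in \cite{cvv,main}. The decomposition $\rho\Phi+\Psi$ is an analogue of N\"olker's theorem \cite{N}. The Lagrangian angle \cite{HL} of immersions of this kind was computed in \cite{CU,CLU,AC} in order to construct minimal and Hamiltonian-minimal examples. The families themselves, and the coordinates in which we write them, are due to \cite{cvv,main}. Four formulas of \cite{main} need correction, see Remark \ref{R:corr}.

Section 2 fixes the notation and Section 3 treats the pointwise algebra. In Section 4 we obtain the warped product structure and the condition on the angle, which is solved in Section 5. The three classification theorems are collected in Section 6.

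\section{Preliminaries}

\subsection{Basic formulas}
Throughout, $n\geq5$ and, after rescaling, $c\in\{0,1,-1\}$. Let $M$ be a Lagrangian submanifold of $\tilde M^n(4c)$ with Levi-Civita connection $\nabla$, second fundamental form $h$, mean curvature vector $H=(\tr h)/n$ and cubic form $C(X,Y,Z)=\<h(X,Y),JZ\>$. Both $C$ and $\nabla C$ are totally symmetric, the latter by the equation of Codazzi. For orthonormal $X,Y$, the equation of Gauss gives
\begin{equation}\label{gauss}
K(X\wedge Y)=c+\<h(X,X),h(Y,Y)\>-|h(X,Y)|^2.
\end{equation}
See \cite{book} for these facts. Define a tangent vector field $\xi$ by $nH=2(n-1)J\xi$ and put
\[
B(X,Y,Z)=C(X,Y,Z)-\<\xi,X\>\<Y,Z\>-\<\xi,Y\>\<X,Z\>-\<\xi,Z\>\<X,Y\>.
\]
We identify vectors with one-forms by the metric, so that
\begin{equation}\label{trace}
\tr C=2(n-1)\xi,\qquad \tr B=(n-4)\xi.
\end{equation}
Tracing $\nabla C$ shows that $S(X,Y)=\<\nabla_X\xi,Y\>$ is symmetric. Hence the tensor
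\begin{equation}\label{codazzi}
T(A_1,A_2,A_3,A_4)=(\nabla_{A_1}B)(A_2,A_3,A_4)+S(A_1,A_3)\<A_2,A_4\>+S(A_1,A_4)\<A_2,A_3\>,
\end{equation}
which equals $(\nabla_{A_1}C)(A_2,A_3,A_4)-S(A_1,A_2)\<A_3,A_4\>$, is \emph{symmetric in $A_1$ and $A_2$}.

On a minimal Lagrangian submanifold of $\tilde M^{n-1}(4\ep)$, the invariant $\delta(n-2)$ is the maximum of the Ricci curvature, which by \eqref{gauss} is $(n-2)\ep-|C(e,\cdot,\cdot)|^2$ on a unit vector $e$. Such a submanifold is called \emph{$\delta(n-2)$-ideal} if $\delta(n-2)=(n-2)\ep$. Equivalently, at each point $C(e,\cdot,\cdot)=0$ for some $e\neq0$.

\subsection{Horizontal lifts and the Lagrangian angle}
Let $\EE$ be $\CC^n$, $\CC^{n+1}$ or $\CC^{n+1}_1$ for $c=0$, $1$ or $-1$, respectively. Its Hermitian form $(\cdot|\cdot)$ is linear in the first argument and has real part $\<\cdot,\cdot\>$. In $\CC^{n+1}_1$ the first coordinate is the timelike one. If $c=0$, let $L:M\to\EE$ be the immersion. If $c\ne0$, let $L$ be a local horizontal lift of it through the Hopf fibration $\pi$ of $S^{2n+1}(1)$ or $H^{2n+1}_1(-1)$, see \cite{rec}. A map $L$ of an $n$-manifold arises in this way exactly when $(dL|dL)$ is real and positive definite and, if $c\neq0$,
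\begin{equation}\label{hor}
(L|L)=c,\qquad (dL|L)=0.
\end{equation}
For $c\ne0$ such a map is called a \emph{Legendre immersion}, and we call it minimal or $\delta(n-2)$-ideal if its projection is. We write $XL=dL(X)$. At each point, $L$ and its first derivatives span $\EE$ over $\CC$, and
\begin{equation}\label{gf}
XYL=(\nabla_XY)L+h(X,Y)-c\<X,Y\>L,
\end{equation}
where $J$ acts as multiplication by $i$.

Define a complex $n$-form by $\Omega_L(X_1,\ldots,X_n)=\det(L,X_1L,\ldots,X_nL)$, with the first column omitted if $c=0$. Determinants are always taken in orthonormal coordinates. The argument of $\Omega_L$ on a frame does not depend on the frame, modulo $\pi$, and is the \emph{Lagrangian angle}. For an orthonormal frame $\{e_A\}$, the logarithmic derivative of $\Omega_L(e_1,\ldots,e_n)$ along $X$ is $\sum_A(Xe_AL|e_AL)=i\sum_AC(X,e_A,e_A)$ by \eqref{gf}. This gives the well-known formula
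\begin{equation}\label{angle}
d\arg\Omega_L=\tr C.
\end{equation}
In particular, $L$ is minimal if and only if its angle is locally constant.

\section{The second fundamental form of $\delta(2,n-2)$-ideal Lagrangian submanifolds}

Call a subspace $\DD\subset T_pM$ \emph{splitting} if $\xi\in\DD$ and $B(X,U,\cdot)=0$ for all $X\in\DD$ and $U\in\DD^\perp$. In that case, for an orthonormal basis $\{e_j\}$ of $\DD^\perp$,
\begin{equation}\label{partial}
\textstyle\sum_jB(e_j,e_j,\cdot)=0.
\end{equation}
Indeed, this one-form vanishes on $\DD$, and on $\DD^\perp$ it agrees with $\tr B=(n-4)\xi$.

\begin{lemma}\label{L:point}
Inequality \eqref{ineq} holds, with equality at $p$ if and only if $T_pM$ contains a splitting plane.
\end{lemma}

\begin{proof}
Let $\Pi\subset T_pM$ be a plane, let $\{e_a\}$ and $\{e_j\}$ be orthonormal bases of $\Pi$ and $\Pi^\perp$, and let $\xi=\xi_1+\xi_2$ be the corresponding decomposition. Put $m=n-2$ and
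\[
\textstyle v_1=\sum_aC(e_a,e_a,\cdot)-2\xi_1,\qquad v_2=\sum_jC(e_j,e_j,\cdot)-2\xi_2,\qquad v=\sum_jB(e_j,e_j,\cdot).
\]
Expanding the square of $B(e_a,e_j,\cdot)=C(e_a,e_j,\cdot)-\<\xi,e_a\>e_j-\<\xi,e_j\>e_a$ and using \eqref{gauss}, we get
\[
\sum_{a,j}K(e_a\wedge e_j)+\sum_{a,j}|B(e_a,e_j,\cdot)|^2=2mc+\<v_1,v_2\>+m|\xi_1|^2+2|\xi_2|^2 .
\]
Now $v_2=m\xi+v$, and $v_1=m\xi-v$ by \eqref{trace}. Therefore
\[
\tau(T_pM)-\tau(\Pi)-\tau(\Pi^\perp)=2mc+m(m+1)|\xi|^2-\sum_{a,j}|B(e_a,e_j,\cdot)|^2-(n-4)|\xi_2|^2-|v|^2 .
\]
The first two terms on the right form the right hand side of \eqref{ineq}. By \eqref{partial}, the other three all vanish if and only if $\Pi$ is splitting.
\end{proof}

The splitting plane need not be unique, so we pass to the canonical subspaces
\[
\DD_2=\{U\in T_pM : \<\xi,U\>=0,\ B(\xi,U,\cdot)=0\},\qquad \DD_1=\DD_2^\perp,\qquad r=\dim\DD_1 .
\]

\begin{lemma}\label{L:dist}
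Let $M$ be ideal. At a point where $H\ne0$, the subspace $\DD_1$ is splitting and there is a unit vector $e\perp\xi$ such that one of the following holds.
\begin{itemize}
\item[(i)] $r=1$ and $B(e,\cdot,\cdot)=0$.
\item[(ii)] $r=2$, $\DD_1=\mathrm{span}\{\xi,e\}$ and $B(e,\cdot,\cdot)$ is non-degenerate on $\DD_1$.
\end{itemize}
On an open dense subset $M_0$ of $\{H\neq0\}$, the number $r$ is locally constant and $\DD_1,\DD_2$ are differentiable distributions.
\end{lemma}

\begin{proof}
Let $\Pi=\mathrm{span}\{\xi,e\}$ be a splitting plane, with $e\perp\xi$ a unit vector. The symmetric form $B(e,\cdot,\cdot)$ has $\Pi^\perp$ in its kernel and is trace-free by \eqref{trace}. So it is either zero or non-degenerate on $\Pi$. In the first case $\DD_2=\xi^\perp$, and in the second $\DD_2=\Pi^\perp$. In both cases $\DD_1$ is splitting. Finally, $\DD_2$ is the kernel of a differentiable bundle map of rank $r$, so we may take for $M_0$ the union of the open set $\{r=2\}$ with the interior of $\{r=1\}$.
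\end{proof}

\section{The warped product structure}

\subsection{Proof that $M$ is a warped product}
In this subsection $M$ is ideal and we work near a point of $M_0$. The letters $X,Y,Z$ denote sections of $\DD_1$, and $U,V$ denote sections of $\DD_2$.

\begin{lemma}\label{L:cod}
We have $\nabla_XY\in\DD_1$, and the $\DD_1$-component of $\nabla_UV$ is $\<U,V\>\eta$ for some section $\eta$ of $\DD_1$.
\end{lemma}

\begin{proof}
We use the symmetry of \eqref{codazzi} three times. Recall that $B$ vanishes whenever one argument lies in $\DD_1$ and another in $\DD_2$.

\emph{Step 1.} Let $\{e_j\}$ be an orthonormal frame of $\DD_2$. By \eqref{partial} and the skew-symmetry of $\<\nabla_Xe_j,e_k\>$, both $\sum_j(\nabla_XB)(U,e_j,e_j)$ and $\sum_j(\nabla_UB)(X,e_j,e_j)$ vanish. So $\sum_jT(X,U,e_j,e_j)=\sum_jT(U,X,e_j,e_j)$ reads $2S(X,U)=0$. Equivalently, $\nabla_XU\perp\xi$.

\emph{Step 2.} We claim that $\nabla_XU\in\DD_2$, which is equivalent to $\nabla_XY\in\DD_1$. For $r=1$ this is Step 1. For $r=2$ and fixed $U$, the $\DD_1$-component of $\nabla_XU$ is $\ell(X)e$ for a linear form $\ell$ on $\DD_1$, and $T(X,U,Y,Z)=T(U,X,Y,Z)$ reads
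\[
-\ell(X)B(e,Y,Z)=(\nabla_UB)(X,Y,Z).
\]
The right hand side is symmetric in $X$ and $Y$. Taking $Y\neq0$ in the kernel of $\ell$, we find $\ell(X)B(e,Y,\cdot)=0$. Hence $\ell=0$ by Lemma \ref{L:dist}(ii).

\emph{Step 3.} Let $\beta(U,V)$ be the $\DD_1$-component of $\nabla_UV$, so that $S(U,V)=-\<\xi,\beta(U,V)\>$. By Step 2, $(\nabla_XB)(U,V,Y)=0$. Thus $T(U,X,V,Y)=T(X,U,V,Y)$ reads
\[
B(\beta(U,V),X,Y)+\<\xi,\beta(U,V)\>\<X,Y\>=-\<U,V\>S(X,Y).
\]
The linear map sending $Z\in\DD_1$ to the form $B(Z,\cdot,\cdot)+\<\xi,Z\>\<\cdot,\cdot\>$ on $\DD_1$ is injective. Indeed, this form has trace $(n-4+r)\<\xi,Z\>$, and if $r=2$ it is non-zero for $Z=e$. Hence $\beta(U,V)=\<U,V\>\eta$, where $\eta=\beta(e_j,e_j)$ for any $j$.
\end{proof}

Next we integrate. Let $M_1$ and $M_2$ be open balls of dimensions $r\in\{1,2\}$ and $n-r$, and let $\rho=fe^{ix}$ be a function on $M_1$ with $f>0$ and $dx$ nowhere zero. By a \emph{model} we mean a map $L:M_1\times M_2\to\EE$ that satisfies \eqref{hor} if $c\neq0$ and is of one of the following two types.
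\begin{itemize}
\item[(A)] $L=(\rho\Phi,\Psi)$ for an orthogonal decomposition $\EE=W\oplus W^\perp$ with $\dim_\CC W=n-r+1$. Here $\Phi:M_2\to W$ is a Legendre immersion with $(\Phi|\Phi)=\ep=\pm1$, and $\Psi:M_1\to W^\perp$.
\item[(B)] $c=-1$ and $L=\rho\,(w+1,w,\Phi,F)$. Here $\Phi:M_2\to\CC^{n-r}$ is a Lagrangian immersion, $F:M_1\to\CC^{r-1}$ and $w:M_1\times M_2\to\CC$. In this case we put $\ep=0$.
\end{itemize}
From now on, $X,Y$ are coordinate vector fields on $M_1$, and $U,V$ are coordinate vector fields on $M_2$.

\begin{lemma}\label{L:model}
Near each point of $M_0$, the map $L$ is congruent to a model with $TM_1=\DD_1$, $TM_2=\DD_2$ and $dx=\xi$.
\end{lemma}

\begin{proof}
Both distributions are integrable by Lemma \ref{L:cod}, so locally $M=M_1\times M_2$. The same lemma gives $\nabla_XU=\nabla_UX=-\<\eta,X\>U$, and $h(X,U)=\<\xi,X\>JU$ because $\DD_1$ is splitting. Thus \eqref{gf} becomes
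\begin{equation}\label{mixed}
XUL=\omega(X)\,UL,\qquad \omega(X)=-\<\eta,X\>+i\<\xi,X\>.
\end{equation}
Differentiating along $V$ gives $V(\omega(X))UL=U(\omega(X))VL$, so $\omega$ is a form on $M_1$. Differentiating along $Y$ shows that it is closed. Write $\omega=d\rho/\rho$ with $\rho=fe^{ix}$. Then $dx=\xi$, and \eqref{mixed} says that $XU(L/\rho)=0$. Hence
\[
L=\rho\Phi+\Psi,\qquad \Phi:M_2\to\EE,\quad\Psi:M_1\to\EE .
\]
We may replace $(\Phi,\Psi)$ by $(\Phi+k,\Psi-\rho k)$ for any constant $k\in\EE$, and so arrange that $d\Psi$ vanishes on one tangent vector $X_0$ with $X_0\rho\neq0$. The relation $(XL|UL)=0$ reads $(X\rho)(\Phi|U\Phi)+(X\Psi|U\Phi)=0$. Taking $X=X_0$ gives $(\Phi|d\Phi)=0$, and then $(d\Psi|d\Phi)=0$. Let $W$ be the complex span of all values of $d\Phi$. Then $\Psi\perp W$: this follows from $(L|UL)=0$ if $c\ne0$, and it holds after a translation if $c=0$.

\emph{Suppose that $W$ is non-degenerate.} The $W^\perp$-component of $\Phi$ is constant, and we remove it by another replacement as above. Projecting $L$ and its derivatives to $W$ shows that $\Phi$ and its derivatives span $W$ at each point. So the constant $(\Phi|\Phi)$ is not zero, as otherwise $\Phi\in W\cap W^\perp$ would vanish identically. Rescaling $f$ makes it $\pm1$. Since $f^2(d\Phi|d\Phi)$ is the metric of $\DD_2$, we have a model of type (A).

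\emph{Suppose that $W$ is degenerate.} Then $c=-1$ and $W\cap W^\perp$ contains a null vector $N\ne0$. The function $(L|N)/\rho=(\Phi|N)$ is constant, and it is non-zero because $L$ is timelike. Scale $N$ so that it equals $1$, and choose coordinates in which $(z|N)=z_1-z_2$. Then $L=\rho\,(w+1,w,G)$, where $G:M\to\CC^{n-1}$ is the sum of a map on $M_1$ and a map on $M_2$. Taking the Hermitian square of $dL-\omega L=\rho\,(dw,dw,dG)$ and using \eqref{hor}, we obtain
\begin{equation}\label{nullmetric}
(dL|dL)=\omega\otimes\bar\omega+f^2(dG|dG).
\end{equation}
So all values of $XG$ are orthogonal to all values of $UG$, and $f^2(UG|VG)=\<U,V\>$. At each point the derivatives of $L/\rho$ span the hyperplane $z_1=z_2$, so those of $G$ span $\CC^{n-1}$. Hence $G$ splits along an orthogonal decomposition $\CC^{n-r}\oplus\CC^{r-1}$ as required for type (B).
\end{proof}

\subsection{The condition on the Lagrangian angle}
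Now let $L$ be any model and put
\[
s=\ep-cf^2 .
\]
For $c\neq0$, condition \eqref{hor} for types (A) and (B) reads, respectively,
\begin{gather}
(\Psi|\Psi)=c\ep s,\qquad (d\Psi|\Psi)=-\ep\bar\rho\,d\rho,\label{horA}\\
2\,\mathrm{Re}\,w=|\Phi|^2+|F|^2-1+f^{-2},\qquad dw=(d\Phi|\Phi)+(dF|F)-f^{-2}d\rho/\rho.\label{horB}
\end{gather}
We have $s>0$. This is obvious unless $c=\ep$, and then $W^\perp$ is positive definite and $\Psi\ne0$ by \eqref{horA}. Define a complex $(r-1)$-form $\chi$ on $M_1$ by the table
\[
\begin{array}{c|ccc}
 & \text{(A)},\ c=0 & \text{(A)},\ c\neq0 & \text{(B)}\\ \hline
r=1 & 1 & \Psi & \rho\\
r=2 & -d\Psi & \det(\Psi,d\Psi) & \rho^2dF
\end{array}
\]
and put $g_1=s^{-1}(d\rho\otimes d\bar\rho+\chi\otimes\bar\chi)$, where the second term is omitted if $r=1$.

\begin{lemma}\label{L:formulas}
Every model satisfies
\begin{equation}\label{formulas}
(dL|dL)=g_1+f^2(d\Phi|d\Phi),\qquad \Omega_L=\pm s^{-1}\rho^{n-r}\,d\rho\wedge\chi\wedge\Omega_\Phi .
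\end{equation}
\end{lemma}

\begin{proof}
For $c=0$, both formulas are read off from $dL=\rho\,d\Phi+d\rho\,\Phi+d\Psi$.

Consider type (A) with $c\neq0$. If $r=2$, choose $\Psi^*\in W^\perp$ orthogonal to $\Psi$ with $(\Psi^*|\Psi^*)=\det(\Psi,\Psi^*)=s$. If $r=1$, put $\Psi^*=0$. By \eqref{horA},
\begin{equation}\label{dPsi}
s\,d\Psi=-c\bar\rho\,d\rho\,\Psi+\chi\Psi^* .
\end{equation}
So $dL=\rho\,d\Phi+s^{-1}(d\rho\,\nu+\chi\Psi^*)$, where $\nu=s\Phi-c\bar\rho\Psi$. The three summands are orthogonal, $(\nu|\nu)=s$ and $L\wedge\nu=-\ep\,\Phi\wedge\Psi$. Both formulas follow.

For type (B) we have $s=f^2$, and the first formula is \eqref{nullmetric}, whose derivation used only \eqref{hor}. Subtracting the second coordinate from the first gives $\Omega_L=\pm\rho^{n+1}dw\wedge dF\wedge\Omega_\Phi$, without the factor $dF$ if $r=1$. By \eqref{horB}, we may replace $dw$ by $-f^{-2}d\rho/\rho$ in this product.
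\end{proof}

Call a model \emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item[(C1)] $\Phi$ is minimal and, if $r=1$, also $\delta(n-2)$-ideal.
\item[(C2)] $g_1$ is real and positive definite, and $\arg(d\rho\wedge\chi)-(n+r-2)x$ is constant.
\end{itemize}

\begin{proposition}\label{P:crit}
Every admissible model defines an ideal Lagrangian submanifold with nowhere vanishing mean curvature. Conversely, an ideal Lagrangian submanifold is given, near each point of $M_0$ and up to congruence, by an admissible model.
\end{proposition}

\begin{proof}
By \eqref{formulas}, a model defines a Lagrangian immersion exactly when $g_1$ is real and positive definite. Assume this. By \eqref{trace} and \eqref{angle}, $\xi=dx$ holds if and only if
\[
\arg\Omega_L-2(n-1)x=\big(\arg(d\rho\wedge\chi)-(n+r-2)x\big)+\arg\Omega_\Phi
\]
is constant. The two summands live on different factors. So $\xi=dx$ if and only if (C2) holds and $\Phi$ is minimal.

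Assume this as well. Every model satisfies $XUL=(X\rho/\rho)UL$, for type (B) by \eqref{horB}. Hence $h(X,U)=\<\xi,X\>JU$, which means that $TM_1$ is splitting. If $r=2$, the immersion is ideal by Lemma \ref{L:point}. Let $r=1$. On $TM_2$, the tensor $B$ equals $C$, which by \eqref{gf} is $f^2$ times the cubic form of $\Phi$. So $\Phi$ is $\delta(n-2)$-ideal if and only if at each point $B(e,\cdot,\cdot)=0$ for some unit vector $e\perp\xi$. In that case $\mathrm{span}\{\xi,e\}$ is splitting and the immersion is ideal.

The converse follows from these equivalences and Lemmas \ref{L:dist} and \ref{L:model}.
\end{proof}

\section{Classification of the admissible models}

It remains to write out (C2). The constant in it can be given any value by a congruence. Indeed, multiplying $L$ by $e^{i\alpha}$ while keeping $\Phi$ adds $\alpha$ to $x$, and lowers the constant by $(n-2)\alpha$ if $c=0$ and by $(n-3)\alpha$ if $c\neq0$.

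\subsection{The case $r=1$}

\begin{proposition}\label{P:1}
Up to congruence, the admissible models with $r=1$ are the following, where $\Phi$ is minimal and $\delta(n-2)$-ideal.

{\rm(i)} For $c=0$: $L=fe^{ix}\Phi$, where $f^{n-2}=k^{n-3}\sin((n-2)x)$, $0<x<\pi/(n-2)$, and $k>0$ is constant.

{\rm(ii)} For $c\ep\neq0$: $L=f\big(e^{ix}\Phi,\ e^{i(n-2)x}(i\lambda-\varphi)\big)$, where $f^{-2}=\ep(c+\lambda^2+\varphi^2)>0$ and the functions $\lambda\ne0$, $\varphi$ and $x$ of a variable $t$ satisfy
\begin{equation}\label{ode}
\lambda'=(n-3)\lambda\varphi,\qquad\varphi'=-c-\varphi^2-(n-2)\lambda^2,\qquad x'=\lambda .
\end{equation}

{\rm(iii)} For $\ep=0$: $L=fe^{ix}(q+i,\Phi,q)$, where
\begin{equation}\label{horo}
\begin{gathered}
x=\tfrac2{n-3}\arctan\big(\tanh(\tfrac{n-3}2t)\big),\qquad f=\cosh^{-\frac1{n-3}}((n-3)t),\\
q=v+\tfrac i2|\Phi|^2+\int_0^te^{i(n-3)x}f^{-2}\,dt,
\end{gathered}
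\end{equation}
and $v$ is a real function on $M_2$ with $dv=\<\Phi,i\,d\Phi\>$.
\end{proposition}

\begin{proof}
Here $g_1$ is always a metric. Let $t$ be its arc length, oriented so that $x'>0$, and put $\varphi+i\lambda=\rho'/\rho=f'/f+ix'$. Since $|\rho'|^2=s=|\chi|^2$, condition (C2) gives
\begin{equation}\label{master1}
\chi=\kappa\,e^{i(n-1)x}\bar\rho'
\end{equation}
for a constant $\kappa$ of modulus one, which we may choose. Conversely, \eqref{master1} for any parameter $t$ implies (C2).

(i) With $\kappa=1$, \eqref{master1} becomes
\begin{equation}\label{spiral}
f(\varphi+i\lambda)=e^{i(n-2)x}.
\end{equation}
Eliminating $t$ gives $df/f=\cot((n-2)x)\,dx$, which integrates to the stated formula. The range of $x$ is reached by a shift over a multiple of $2\pi/(n-2)$.

(ii) With $\kappa=-1$, \eqref{master1} says that $\Psi=-e^{i(n-1)x}\bar\rho'=fe^{i(n-2)x}(i\lambda-\varphi)$. For this $\Psi$, equations \eqref{horA} become $|\rho'|^2=s$ and $\Psi'=ce^{i(n-1)x}\bar\rho$, that is,
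\[
f^2(c+\lambda^2+\varphi^2)=\ep,\qquad \rho''=i(n-1)\lambda\rho'-c\rho .
\]
After division by $\rho$, the second equation is \eqref{ode}. Conversely, \eqref{ode} implies $(c+\lambda^2+\varphi^2)'=-2\varphi(c+\lambda^2+\varphi^2)$, so the function $f$ defined by the first equation does satisfy $f'/f=\varphi$.

(iii) With $\kappa=i$, \eqref{master1} becomes $x'=\cos((n-3)x)$ and $f'/f=-\sin((n-3)x)$. We may translate $t$ and shift $x$ by a multiple of $2\pi/(n-3)$. We may also rescale $f$, by a boost in the first two coordinates. The solution is then the pair $x,f$ in \eqref{horo}, and \eqref{horB} says precisely that $iw=q$. Finally, multiply the first two coordinates by $i$ and move the second one to the last place.
\end{proof}

\subsection{The case $r=2$}
For a function $f(x,y)>0$ with $s=\ep-cf^2>0$, consider the equation
\begin{multline}\label{pde}
sf^{2n-3}f_{xx}+sff_{yy}+\big((n-2)s+2cf^2\big)f^{2n-4}f_x^2\\
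-\big((n-2)s-2cf^2\big)f_y^2+\big((n-1)s+2cf^2\big)f^{2n-2}=0
\end{multline}
and the one-form
\begin{equation}\label{sigma}
\sigma=-f^{2-n}f_y\,dx+f^{n-2}(f_x-if)\,dy .
\end{equation}

\begin{proposition}\label{P:2}
Locally and up to congruence, the admissible models with $r=2$ are the following, where $\Phi$ is minimal, $(x,y)$ are coordinates on $M_1$ and $f$ solves \eqref{pde}.

{\rm(i)} For $c=0$: $L=(fe^{ix}\Phi,z)$, where
\begin{equation}\label{sysz}
dz=-e^{i(n-1)x}\sigma .
\end{equation}

{\rm(ii)} For $c\ep\ne0$: $L=(fe^{ix}\Phi,\ e^{i(n-1)x}\sqrt s\,\Theta_2)$, where $\Theta_1,\Theta_2:M_1\to W^\perp$ satisfy $(\Theta_1|\Theta_1)=1$, $(\Theta_1|\Theta_2)=0$, $(\Theta_2|\Theta_2)=c\ep$ and
\begin{equation}\label{sysT}
\begin{aligned}
s\,d\Theta_1&=icf^2\,dx\,\Theta_1+\bar\sigma\,\Theta_2,\\
s\,d\Theta_2&=-c\ep\,\sigma\,\Theta_1-i\big((n-1)s+cf^2\big)dx\,\Theta_2 .
\end{aligned}
\end{equation}

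{\rm(iii)} For $\ep=0$: $L=fe^{ix}(w+1,w,\Phi,F)$, where
\begin{equation}\label{sysF}
\begin{gathered}
dF=e^{i(n-3)x}f^{-2}\sigma,\qquad w=\tfrac12\big(|\Phi|^2+|F|^2-1+f^{-2}\big)+iv,\\
dv=\<d\Phi,i\Phi\>+\mathrm{Im}(\bar F\,dF)-f^{-2}dx,\qquad v\text{ real}.
\end{gathered}
\end{equation}

These systems are integrable for every solution $f$ of \eqref{pde}.
\end{proposition}

\begin{proof}
We first show that (C2), with a suitable constant, is equivalent to
\begin{equation}\label{master2}
\chi=e^{inx}*d\bar\rho ,
\end{equation}
where $*$ is the Hodge operator of some metric on $M_1$. If (C2) holds, the matrix of $s^{-1/2}(d\rho,\chi)$ in an oriented $g_1$-orthonormal frame is unitary, and we may take its determinant to be $e^{inx}$. If its first row is $(a,b)$, its second row is therefore $e^{inx}(-\bar b,\bar a)$, and this is \eqref{master2}. Conversely, a matrix with two such rows and $(a,b)\neq0$ is a positive multiple of a unitary matrix of determinant $e^{inx}$, which gives (C2).

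For the moment, define $\sigma=*df-if*dx$. Then \eqref{master2} reads $\chi=e^{i(n-1)x}\sigma$. For $c=0$ this is \eqref{sysz}, with $z=\Psi$. For $\ep=0$, together with \eqref{horB}, it is \eqref{sysF}. For $c\ep\neq0$, put
\[
\Theta_1=-c\ep\,\Psi^*/\sqrt s,\qquad\Theta_2=e^{-i(n-1)x}\Psi/\sqrt s .
\]
Then \eqref{dPsi} is the second equation of \eqref{sysT}. The first one follows by differentiating $(\Theta_1|\Theta_2)=0$ and $\det(\Theta_1,\Theta_2)=c\ep e^{-i(n-1)x}$. Conversely, let $\Theta_1,\Theta_2$ be as in (ii). The trace of \eqref{sysT} shows that $e^{i(n-1)x}\det(\Theta_1,\Theta_2)$ is constant, and a unitary change of coordinates makes it $c\ep$. The second equation then shows that $\Psi=e^{i(n-1)x}\sqrt s\,\Theta_2$ satisfies \eqref{horA} and $\chi=e^{i(n-1)x}\sigma$.

Now apply $d$ to the three systems. Since $\bar\sigma\wedge\sigma=-2if\,df\wedge dx$ and $d(cf^2/s)=2c\ep f\,df/s^2$, the equation for $v$ and the diagonal terms of \eqref{sysT} give no condition. The equations for $z$ and $F$ and the off-diagonal terms of \eqref{sysT} all give
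\[
d\sigma+\Big(i(n-1)\,dx+\frac{2cf}s\,(df+if\,dx)\Big)\wedge\sigma=0 .
\]
The imaginary and real parts of this integrability condition are
\begin{gather}
d(f^{2-n}*dx)=0,\label{im}\\
d*df+(n-1)f\,dx\wedge*dx+\frac{2cf}s\big(df\wedge*df+f^2dx\wedge*dx\big)=0.\label{re}
\end{gather}
By \eqref{im} there is a function $y$ with $dy=f^{2-n}*dx$. Then $(x,y)$ are local coordinates, and
\begin{equation}\label{star}
*dx=f^{n-2}dy,\qquad *dy=-f^{2-n}dx .
\end{equation}
So $\sigma$ is the form \eqref{sigma}, and \eqref{re} becomes
\[
(f^{n-2}f_x)_x+(f^{2-n}f_y)_y+(n-1)f^{n-1}+\frac{2cf}s\big(f^{n-2}f_x^2+f^{2-n}f_y^2+f^n\big)=0 .
\]
Multiplied by $sf^{n-1}$, this is \eqref{pde}.

Conversely, let $f$ solve \eqref{pde}. Then \eqref{star} is the Hodge operator of $dx^2+f^{2n-4}dy^2$, and \eqref{im} and \eqref{re} hold. So the systems are integrable, and \eqref{sysT} preserves the prescribed products $(\Theta_a|\Theta_b)$. As shown above, the solutions are models satisfying \eqref{master2}.
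\end{proof}

\section{Main theorems}

The classification is local and generic, as it is in \cite[Section 3]{main}. Thus \emph{non-minimal} means that $H$ vanishes on no non-empty open set, and \emph{locally congruent} refers to a neighborhood of each point of an open dense subset. For an arbitrary $M$, the theorems apply to the open set $\{H\neq0\}$. Congruences may be holomorphic or antiholomorphic. The map $\Phi$ depends on $n-1$ further variables in the families with one distinguished variable, and on $n-2$ further variables in those with two.

\begin{theorem}\label{T:C}
A Lagrangian submanifold $M$ of $\CC^n$, $n\geq5$, satisfies \eqref{ineq} with $c=0$. If $M$ is non-minimal, it is $\delta(2,n-2)$-ideal if and only if it is locally congruent to the image of one of the following maps.

\smallskip
{\rm(a)} $L=\dfrac{e^{i\theta(\lambda)}}{\varphi(\lambda)+i\lambda}\,\Phi$, where
\[
\theta(\lambda)=\frac{n-1}{n-2}\arcsin\big(k\lambda^{\frac{n-2}{n-3}}\big),\qquad\varphi(\lambda)=\sqrt{k^{-2}\lambda^{-\frac2{n-3}}-\lambda^2}
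\]
for a constant $k>0$, and $\Phi$ is a minimal $\delta(n-2)$-ideal Legendre immersion into $S^{2n-1}(1)$.

\smallskip
{\rm(b)} $L=(fe^{ix}\Phi,z)$, where $\Phi$ is a minimal Legendre immersion into $S^{2n-3}(1)$, $f(x,y)$ solves \eqref{pde} with $c=0$ and $s=1$, and $z(x,y)$ solves \eqref{sysz}. Here $(fe^{ix},z)$ is a Lagrangian surface in $\CC^2$.
\end{theorem}

\begin{theorem}\label{T:CP}
A Lagrangian submanifold $M$ of $CP^n(4)$, $n\geq5$, satisfies \eqref{ineq} with $c=1$. If $M$ is non-minimal, it is $\delta(2,n-2)$-ideal if and only if it is locally congruent to the image of $\pi\circ L$ for one of the following maps, with $c=\ep=1$ in the equations cited.

\smallskip
{\rm(a)} $L=\dfrac{\big(e^{ix}\Phi,\ e^{i(n-2)x}(i\lambda-\varphi)\big)}{\sqrt{1+\lambda^2+\varphi^2}}$, where $\lambda\neq0$, $\varphi$, $x$ solve \eqref{ode} and $\Phi$ is a minimal $\delta(n-2)$-ideal Legendre immersion into $S^{2n-1}(1)$.

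\smallskip
{\rm(b)} $L=\big(fe^{ix}\Phi,\ e^{i(n-1)x}\sqrt{1-f^2}\,\Theta_2\big)\in\CC^{n-1}\oplus\CC^2$, where $\Phi$ is a minimal Legendre immersion into $S^{2n-3}(1)$, and $f$ and the unitary frame $\Theta_1,\Theta_2$ of $\CC^2$ solve \eqref{pde} and \eqref{sysT} with $s=1-f^2$.
\end{theorem}

\begin{theorem}\label{T:CH}
A Lagrangian submanifold $M$ of $CH^n(-4)$, $n\geq5$, satisfies \eqref{ineq} with $c=-1$. If $M$ is non-minimal, it is $\delta(2,n-2)$-ideal if and only if it is locally congruent to the image of $\pi\circ L$ for one of the following maps, with $c=-1$ in the equations cited.

\smallskip
{\rm(a)} $L=\dfrac{\big(e^{ix}\Phi,\ e^{i(n-2)x}(i\lambda-\varphi)\big)}{\sqrt{1-\lambda^2-\varphi^2}}$, where $\lambda\neq0$, $\varphi$, $x$ solve \eqref{ode} with $\lambda^2+\varphi^2<1$, and $\Phi$ is a minimal $\delta(n-2)$-ideal Legendre immersion into $H_1^{2n-1}(-1)$.

\smallskip
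{\rm(b)} $L=\dfrac{\big(e^{i(n-2)x}(i\lambda-\varphi),\ e^{ix}\Phi\big)}{\sqrt{\lambda^2+\varphi^2-1}}$, where $\lambda\neq0$, $\varphi$, $x$ solve \eqref{ode} with $\lambda^2+\varphi^2>1$, and $\Phi$ is a minimal $\delta(n-2)$-ideal Legendre immersion into $S^{2n-1}(1)$.

\smallskip
{\rm(c)} $L=fe^{ix}(q+i,\Phi,q)$, where $\Phi$ is a minimal $\delta(n-2)$-ideal Lagrangian immersion into $\CC^{n-1}$, and $x$, $f$, $q$ are given by \eqref{horo} with $dv=\<\Phi,i\,d\Phi\>$.

\smallskip
{\rm(d)} $L=\big(fe^{ix}\Phi,\ e^{i(n-1)x}\sqrt{1+f^2}\,\Theta_2\big)\in\CC^{n-1}\oplus\CC^2_1$, where $\Phi$ is a minimal Legendre immersion into $S^{2n-3}(1)$, and $f$ and the unitary frame $\Theta_1,\Theta_2$ of $\CC_1^2$, with $\Theta_2$ timelike, solve \eqref{pde} and \eqref{sysT} with $\ep=1$ and $s=1+f^2$.

\smallskip
{\rm(e)} $L=\big(fe^{ix}\Phi,\ e^{i(n-1)x}\sqrt{f^2-1}\,\Theta_2\big)\in\CC_1^{n-1}\oplus\CC^2$, where $\Phi$ is a minimal Legendre immersion into $H_1^{2n-3}(-1)$, and $f$ and the unitary frame $\Theta_1,\Theta_2$ of $\CC^2$ solve \eqref{pde} and \eqref{sysT} with $\ep=-1$ and $s=f^2-1$.

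\smallskip
{\rm(f)} $L=fe^{ix}(w+1,w,\Phi,F)$, where $\Phi$ is a minimal Lagrangian immersion into $\CC^{n-2}$, $f$ solves \eqref{pde} with $s=f^2$, and $F$, $w$ are given by \eqref{sysF}.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{T:C}--\ref{T:CH}]
The inequality is Lemma \ref{L:point}. Both of its sides are continuous, so equality on a dense set implies equality everywhere. By Proposition \ref{P:crit}, a non-minimal $M$ is therefore ideal if and only if it is locally congruent to an admissible model. The ten families are those of Propositions \ref{P:1} and \ref{P:2} for the five pairs
\[
(c,\ep)=(0,1),\ (1,1),\ (-1,-1),\ (-1,1),\ (-1,0).
\]
The surface in Theorem \ref{T:C}(b) is Lagrangian because $g_1$ is real and positive definite.

Only Theorem \ref{T:C}(a) involves a change of parameter. In Proposition \ref{P:1}(i), the isometry $z\mapsto e^{i\pi/(n-2)}\bar z$ replaces $x$ by $\pi/(n-2)-x$ and $\Phi$ by $\bar\Phi$. So away from one hypersurface we may assume that $0<(n-2)x<\pi/2$. By \eqref{spiral}, we have $\sin((n-2)x)=f\lambda$, hence $f=k\lambda^{1/(n-3)}$, and $\lambda$ is a parameter on this arc. The same equation gives $\varphi=\sqrt{f^{-2}-\lambda^2}$ and $\rho=e^{i\theta}/(\varphi+i\lambda)$ with $\theta=(n-1)x$, as stated.
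\end{proof}

\begin{remark}\label{R:corr}
Substituting \eqref{sigma} turns these lists into those of Theorems 6.1--6.3 in the arXiv text of \cite{main}, item by item, up to notation and signs that can be absorbed into $\Phi$ or $(\Theta_1,\Theta_2)$. That $\Theta_1,\Theta_2$ form a unitary frame is left implicit there. The following four formulas differ.
\begin{itemize}
\item[(1)] In Theorem 6.1(a) of \cite{main}, the factor $\frac{n-1}{2-n}$ in $\theta$ should be $\frac{n-1}{n-2}$, as it is in Section 4 of that paper.
\item[(2)] The map in Theorem 6.3(c) of \cite{main}, taken from \cite{cvv}, has
\[
(L|L)=-\cosh^{\frac4{n-3}}\big(\tfrac{n-3}2t\big)\,\big(1+2\,\mathrm{Im}\,I(t)\big),
\]
where $I(t)$ is the integral printed there. This is less than $-1$ for $t\ne0$, so the map does not take values in $H_1^{2n+1}(-1)$. The correct functions are those of \eqref{horo}.
\item[(3)] In Theorem 6.3(e) of \cite{main}, the coefficient of $\Theta_2$ in $(\Theta_2)_x$ should have the opposite sign. This is forced by the horizontality condition \eqref{horA}.
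\item[(4)] In Theorem 6.3(f) of \cite{main}, the equations for $v_x$ and $v_y$ should contain $\bar F$ throughout. This agrees with Section 5 of that paper, where the last coordinate is called $\bar F$.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} H. Anciaux and I. Castro, Construction of Hamiltonian-minimal Lagrangian submanifolds in complex Euclidean space, {\it Results Math.} {\bf 60} (2011), 325--349.

\bibitem{CLU} I. Castro, H. Li and F. Urbano, Hamiltonian-minimal Lagrangian submanifolds in complex space forms, {\it Pacific J. Math.} {\bf 227} (2006), 43--63.

\bibitem{CU} I. Castro and F. Urbano, On a new construction of special Lagrangian immersions in complex Euclidean space, {\it Q. J. Math.} {\bf 55} (2004), 253--265.

\bibitem{c00a} B.-Y. Chen, Some new obstructions to minimal and Lagrangian isometric immersions, {\it Japan. J. Math.} {\bf 26} (2000), 105--127.

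\bibitem{book} B.-Y. Chen, {\it Pseudo-Riemannian Geometry, $\delta$-invariants and Applications}, World Scientific, Hackensack, NJ, 2011.

\bibitem{cdvv} B.-Y. Chen, F. Dillen, J. Van der Veken and L. Vrancken, Curvature inequalities for Lagrangian submanifolds: the final solution, {\it Differential Geom. Appl.} {\bf 31} (2013), 808--819.

\bibitem{main} B.-Y. Chen, F. Dillen, J. Van der Veken and L. Vrancken, Classification of $\delta(2,n-2)$-ideal Lagrangian submanifolds in $n$-dimensional complex space forms, arXiv:1705.00685 (2017).

\bibitem{cdv} B.-Y. Chen, F. Dillen and L. Vrancken, Lagrangian submanifolds in complex space forms attaining equality in a basic inequality, {\it J. Math. Anal. Appl.} (2012), 139--152.

\bibitem{cvv} B.-Y. Chen, J. Van der Veken and L. Vrancken, Lagrangian submanifolds with prescribed second fundamental form, in: {\it Pure and Applied Differential Geometry PADGE 2012} (2013), 91--98; arXiv:1309.4365.

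\bibitem{HL} R. Harvey and H. B. Lawson, Calibrated geometries, {\it Acta Math.} {\bf 148} (1982), 47--157.

\bibitem{N} S. N\"olker, Isometric immersions of warped products, {\it Differential Geom. Appl.} {\bf 6} (1996), 1--30.

\bibitem{rec} H. Reckziegel, Horizontal lifts of isometric immersions into the bundle space of a pseudo-Riemannian submersion, {\it Lecture Notes in Math.} {\bf 1156} (1985), 264--279.

\bibitem{RU} A. Ros and F. Urbano, Lagrangian submanifolds of $\CC^n$ with conformal Maslov form and the Whitney sphere, {\it J. Math. Soc. Japan} {\bf 50} (1998), 203--226.

\end{thebibliography}

\end{document}
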